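\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Finite time blowup for the viscous Burgers system in the presence of arbitrarily weak nonlocal terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear perturbations of the periodic viscous Burgers system in dimensions $d\geq3$. Singular integral operators of order zero are known to preserve global regularity, and the case of positive order was left open. We show that smooth solutions can blow up in finite time, however small the order is. More precisely, we construct a matrix Fourier multiplier $\cN$, the sum of a constant matrix and a convolution with a smooth kernel, such that
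\[
\partial_tu-\Delta u=(u\cdot\nabla)u+(-\Delta)^\alpha u+\eps\cN u
\]
develops a singularity for every $\alpha\in(0,1/2)$ and every $\eps>0$. There is no external force and no boundary. When $(-\Delta)^\alpha$ is replaced by a more general operator with a nonnegative radial kernel, we find the exact threshold between regularity and blowup. It is an Osgood condition, which for symbols growing like $\log^q|\zeta|$ reads $q\leq1$. We also obtain blowup under strictly dissipative perturbations of arbitrarily small order. The solutions carry standing shocks that shield a growing transverse velocity from viscosity, and they are controlled by time-dependent one-point and two-point barriers.
\end{abstract}

\section{Introduction}
\subsection{Qualitative summary of the results}
This work asks how stable the regularity theory of the viscous Burgers system is under linear, nonlocal perturbations. On $\T^d=(\R/2\pi\mathbb Z)^d$, consider
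\begin{equation}\label{gen}
\begin{cases}
\partial_tu-\Delta u=(u\cdot\nabla)u+\cM u,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $u$ takes values in $\R^d$ and $\cM$ is a linear operator. When $\cM=0$, the maximum principle controls a subcritical norm, and smooth solutions are global. When $\cM$ has order less than two, it is negligible next to the viscosity at small scales, and the linearized equation grows at most exponentially. One may therefore expect regularity to persist. The difficulty is that a nonlocal $\cM$ destroys the maximum principle, and for $d\geq2$ no energy identity takes its place.

Ibdah \cite{Ibdah} studied \eqref{gen} as a model for the Navier-Stokes system, in which $\cM u$ stands in for the pressure gradient. He proved global regularity when $\cM$ is a singular integral operator of order zero. He left open whether any positive order can be reached, and pointed out that this is unknown for $\cM=(-\Delta)^\alpha$, however small $\alpha>0$ is.

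We show that, for operators that may couple the components of $u$, \emph{no positive order can be reached}. Our examples have the form
\begin{equation}\label{main}
\partial_tu-\Delta u=(u\cdot\nabla)u+\cL u+\eps\cN u,
\end{equation}
where $\cL$ is a scalar operator and $\cN$ is a matrix operator that is bounded on every $L^q$, $1\leq q\leq\infty$. We prove three results.
\begin{enumerate}
\item For $\cL=(-\Delta)^\alpha$, a single $\cN$ produces finite time blowup for all $\alpha\in(0,1/2)$ and all $\eps>0$, at an explicit rate (Theorem \ref{thm1}).
\item For $\cL$ with a nonnegative radial kernel, an Osgood condition on the kernel is necessary and sufficient for \eqref{main} to be globally regular for all such $\cN$ (Theorem \ref{thm2}).
\item Blowup can occur even if the whole perturbation is strictly dissipative (Theorem \ref{thm3}).
\end{enumerate}
The matrix $\cN$ is essential to the construction. We do not decide the uncoupled equation, that is, \eqref{main} with $\cL=(-\Delta)^\alpha$ and $\eps=0$. What we show is that arbitrarily small perturbations of order zero make it blow up.

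\subsection{Previous work and implications of our results}
The closest results are the theorem of \cite{Ibdah} quoted above and the earlier work \cite{IbdahMS}, which gives global regularity for $\cM=(-\Delta)^\alpha$, $\alpha\in(0,1/2)$, when $u_0$ is a gradient. Both propagate moduli of continuity, following Kiselev, Nazarov, Volberg and Shterenberg \cite{KNV,KNS}; time-dependent moduli go back to \cite{Kiselev}. The argument of \cite{Ibdah} sees the nonlocal term only through a continuity estimate, so it does not distinguish scalar from matrix operators. Theorem \ref{thm1} shows that the obstruction met there is real. Any proof of regularity for $\cM=(-\Delta)^\alpha$ and general data must fail when an arbitrarily small bounded multiplier is added.

Singularities are known for other modifications of the Burgers equation. One may weaken the dissipation \cite{KNS,OP}, change the boundary conditions or the nonlinearity \cite{LT}, or allow complex values \cite{PS}. For weakened dissipation, a sharp integral criterion was found in \cite{DKSV}. In \eqref{main} the Laplacian and the nonlinearity are left intact, and the velocity itself becomes unbounded. To our knowledge, this is the first blowup result for the real viscous Burgers system under a linear, translation invariant perturbation of lower order. Blowup for the Navier-Stokes system with a smooth external force was recently obtained in \cite{OpenAI}, see also \cite{LR}. Our equation is unforced and autonomous, our mechanism relies on compressibility, and we make no claim about Navier-Stokes.

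We borrow several ideas. Designing an operator so that a fluid model executes a prescribed blowup is in the spirit of Tao \cite{Tao}, who modifies the nonlinearity. The picture of a forced Burgers flow that issues from one hyperbolic trajectory and ends in shocks is that of E, Khanin, Mazel and Sinai \cite{EKMS}. Our two-point barrier combines the breakthrough argument of \cite{KNV} with a Lyapunov function, as one does when coupling diffusions \cite{LiR}.

The results are stated and motivated in \S\ref{secres}. In \S\ref{secpre} we build the operator and the barriers, in \S\ref{secest} we estimate the nonlocal terms, and \S\ref{secpf} contains the proofs of the theorems.

\section{Main results}\label{secres}
\subsection{Formulation and precise statements}
\begin{defs}
An operator $\cL$, acting on each component separately, is admissible if
\[
\cL f(x)=\int_{\R^d}\big(f(x)-f(x+h)\big)J(h)\,dh,
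\]
where $J$ is real, radial and measurable, and $|J(h)|\leq C|h|^{-d-s}$ for some $s\in(0,1)$.
\end{defs}
In particular, $(-\Delta)^\alpha$ is admissible for $\alpha\in(0,1/2)$, with $s=2\alpha$.
\begin{defs}
A translation invariant coupling is an operator $\cN u=Bu+K*u$, where $B$ is a constant matrix and $K\in C^\infty(\T^d;\R^{d\times d})$. A local coupling is an operator $\cN u=B(x)u$ with $B\in C^\infty(\T^d;\R^{d\times d})$.
\end{defs}
We write $T_*$ for the maximal time of existence of the smooth solution.

\begin{thm}\label{thm1}
Let $d\geq3$. There exists a translation invariant coupling $\cN$ with the following property. For every $\alpha\in(0,1/2)$, every $\eps>0$ and every sufficiently small $T>0$, there is an odd vector field $u_0\in C^\infty(\T^d)$ for which the solution to
\[
\partial_tu-\Delta u=(u\cdot\nabla)u+(-\Delta)^\alpha u+\eps\cN u,\qquad u(0,\cdot)=u_0,
\]
has $T_*=T$ and satisfies
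\begin{equation}\label{rate}
\lim_{t\to T^-}(T-t)\log\log\|u(t,\cdot)\|_{L^q}=\frac{2\alpha}{\eps},\qquad 1\leq q\leq\infty.
\end{equation}
There also exists a local coupling with the same property.
\end{thm}
The solutions stay odd, so they have zero average, as in \cite{Ibdah}. With the local coupling, $(-\Delta)^\alpha$ is the only nonlocal term in the equation.

\begin{thm}\label{thm2}
Let $d\geq3$, let $\cL$ be admissible with $J\geq0$, and set $\Psi(r):=\int_{|h|>r}J(h)\,dh$. Consider the condition
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{r\,(1+\Psi(r))}=\infty.
\end{equation}
\begin{enumerate}
\item[A)] If \eqref{osgood} holds, then for every coupling $\cN$, every $\eps$ and every $u_0\in C^\infty(\T^d)$, the solution to \eqref{main} is smooth for all time.
\item[B)] If \eqref{osgood} fails, then there is a coupling $\cN$, of either kind, such that for every $\eps>0$ some smooth solution to \eqref{main} has $T_*<\infty$ and $\|u(t,\cdot)\|_{L^1}\to\infty$ as $t\to T_*$.
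\end{enumerate}
\end{thm}
\begin{rmk}
For $q>0$, the kernel $J(h)=|h|^{-d}\log^{q-1}(1/|h|)\mathbf 1_{|h|<1/2}$ has a symbol that grows like $\log^q|\zeta|$, and \eqref{osgood} holds exactly when $q\leq1$. A singular integral of order zero loses one logarithm on $L^\infty$, so the theorem of \cite{Ibdah} lies on this borderline. Part A is elementary, and the content of the theorem is part B.
\end{rmk}

\begin{thm}\label{thm3}
Let $d\geq3$ and $s\in(0,1)$. There is a matrix Fourier multiplier $\cM$, with symbol $O((1+|\zeta|)^s)$, such that
\[
\int_{\T^d}\cM f\cdot f\,dx\leq-c\|f\|_{\dot H^{s/2}}^2\qquad\text{for all smooth $f$ with zero average}
\]
with some $c>0$, and such that \eqref{gen} has a smooth solution with zero average that blows up in finite time.
\end{thm}

\subsection{Motivation and heuristics}
This subsection is not used in the proofs. Our solutions are plane waves $u=-(v,a,b,0,\dots,0)$, odd in the single variable $x=x_1$. The component $v$ transports $a$ and $b$.

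Suppose that $v$ is very large, has standing shocks at $0$ and $\pi$, and has a repelling stagnation point $r\in(0,\pi)$. All the fluid in $(0,\pi)$ then comes from $r$, so $a$ is nearly constant there: $a\approx A(t)\sgn\sin x$. Viscosity acts on $a$ only inside the shocks. These lie downstream of $r$, and so they do not affect $A$. The nonlocal term, however, sees the jump of $a$ from a distance, and
\[
\dot A/A\approx\big[(-\Delta)^\alpha\sgn\sin\big](r)\approx r^{-2\alpha}.
\]
A structure of size $r$ would normally decay at the much larger rate $r^{-2}$. Here that decay is absent.

Two things remain to be arranged. The first is to sustain $v$, which we do by feeding $a$ into the equation for $v$ through a smooth kernel. The resulting force is flat at the origin, but its amplitude $A$ will be large enough to compensate. The second is to drive $r$ to zero. The constant matrix in $\cN$ makes $b=\eps(T-t)a$ an exact solution of the third equation. Thus $b/a$ is a clock, and an autonomous linear operator can exert a force whose shape changes in time.

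This also explains \eqref{osgood}. The amplitude must exceed every power of $1/r$, and $\log A$ grows at the rate $\Psi(r)$. Hence $\log(1/r)$ must grow more slowly than that, and it can reach infinity in finite time only if \eqref{osgood} fails.

\section{Preliminaries}\label{secpre}
\subsection{Local Well-Posedness and Regularity}
\begin{lem}\label{lwp}
Let $\cL$ be admissible, let $\cN$ be a coupling, and let $u_0$ be smooth. Then \eqref{main} has a unique smooth solution on a maximal interval $[0,T_*)$. With
\[
M(t):=\max\Big\{2,\ \|u_0\|_{W^{1,\infty}},\ \sup_{t'\leq t}\|u(t',\cdot)\|_{L^\infty}\Big\},
\]
we have $\|\nabla u(t,\cdot)\|_{L^\infty}\leq CM(t)^2$. If $T_*<\infty$, then $M$ is unbounded.
\end{lem}
\begin{proof}
The operator $\cL+\eps\cN$ maps $H^{k+1}$ to $H^k$. The usual energy estimates therefore give local existence, uniqueness, and continuation as long as $\|u\|_{W^{1,\infty}}$ is bounded; compare \cite[\S3.1]{Ibdah}. Fix $t$, and let $M=M(t)$ and $D=\sup_{t'\leq t}\|\nabla u(t',\cdot)\|_{L^\infty}$. On $[0,t]$ the right-hand side of \eqref{main} is bounded by $CM(1+D)$. Duhamel's formula, started at $\max\{0,t'-\sigma M^{-2}\}$ for each $t'\leq t$, gives
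\[
D\leq CM+C\sigma^{-1/2}M^2+C\sigma^{1/2}(1+D).
\]
We conclude by choosing $\sigma$ small.
\end{proof}

\subsection{The Coupling and the Reduction to One Dimension}
Let $\sq(x):=\sgn\sin x$ and $|x|_*:=\operatorname{dist}(x,\pi\mathbb Z)$. On periodic functions of $x=x_1$ alone, an admissible operator takes the form
\[
\cL f(x)=\int_{-\pi}^{\pi}\big(f(x)-f(x+h)\big)j(h)\,dh,\qquad |j(h)|\leq C|h|^{-1-s}\ \text{ for }|h|\leq\pi.
\]
Here $j$ is the periodization of $\int J(h,h')\,dh'$, and it is even. For $x\in(0,\pi)$ we have
\begin{equation}\label{lambda}
\lambda(x):=\cL\sq(x)=2\int_x^{x+\pi}j(h)\,dh,\qquad|\lambda|\leq C|x|_*^{-s},\qquad|\lambda'|\leq C|x|_*^{-1-s}.
\end{equation}
The coupling is built from two smooth functions $p,Q$ on $[0,\infty)$ such that
\begin{align}
&p\in L^1,\quad p(\ell)\geq ce^{-\ell},\quad|p^{(n)}|\leq C_n\ \ (n\geq0),\label{condp}\\
&Q\geq0,\quad Q'\geq0,\quad \lim_{\ell\to\infty}Q(\ell)/\ell=\infty,\quad|Q^{(n)}(\ell)|\leq C_n(1+\ell)^2\ \ (n\geq0).\label{condQ}
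\end{align}
For $y\in(0,1]$, set
\[
\varphi(y):=e^{-Q(\log(1/y))},\qquad\theta(y):=\int_{\log(1/y)}^\infty p(\ell)\,d\ell,
\]
and note that $\theta'\geq c$. Let $F_1,F_2$ be the odd $2\pi$-periodic functions given on $(0,\pi)$ by
\[
F_1(x)=\varphi(\sin x)\theta(\sin x),\qquad F_2(x)=\varphi(\sin x).
\]
Each derivative of $\varphi$ or $\varphi\theta$ is bounded by $Cy^{-C}\varphi(y)$, and $\varphi$ vanishes at $0$ faster than every power. Hence the $F_i$ are smooth and vanish to infinite order on $\pi\mathbb Z$. They also satisfy $F_i(x+\pi)=-F_i(x)$. Since $\sq'=2(\delta_0-\delta_\pi)$ on $\T$, the smooth even kernels $k_i:=F_i'/4$ satisfy $k_i*\sq=F_i$. Define
\begin{equation}\label{defN}
\cN u:=(\cK_1u_2-\cK_2u_3,\ 0,\ -u_2,\ 0,\dots,0).
\end{equation}
For the translation invariant coupling, $\cK_i$ is convolution on $\T^d$ with $(2\pi)^{1-d}k_i(x_1)$. For the local coupling, it is multiplication by the smooth even function $|F_i(x_1)|$. In both cases $\cK_i\sq=F_i$.

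Set
\[
S(L):=\int_1^L\lambda(\arcsin e^{-\ell})\,p(\ell)\,d\ell.
\]
Given $\eps>0$ and large parameters $L_0$ and $A$, let $T:=\eps^{-1}\int_{L_0}^\infty p$. For $t\in[0,T)$ define $L(t)$, $r(t)\in(0,\pi/2)$ and $V(t)>0$ by
\begin{equation}\label{clock}
\int_{L}^\infty p(\ell)\,d\ell=\eps(T-t),\qquad\sin r=e^{-L},\qquad V^2=A\exp\Big(\frac{S(L)-S(L_0)}{\eps}\Big).
\end{equation}
Then $L$ increases to infinity, $|\dot r|=\eps\tan r/p(L)\leq C$, and $2\dot V/V=\lambda(r)$. All our blowup results follow from the next statement.

\begin{prop}\label{key}
Let $d\geq3$, let $\cL$ be admissible, and let $\cN$ be given by \eqref{defN}. Suppose that
\begin{equation}\label{growth}
\lim_{L\to\infty}\frac{S(L)}{Q(L+1)}=\infty.
\end{equation}
Let $\eps>0$, let $L_0$ be large enough, and then let $A$ be large enough. Then \eqref{main} has an odd smooth solution with $T_*=T$ such that
\[
cV(t)^2\leq\|u(t,\cdot)\|_{L^1},\qquad\|u(t,\cdot)\|_{L^\infty}\leq V(t)^3,\qquad t\in[0,T).
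\]
\end{prop}

We will take $u_0=-(v_0,a_0,\eps Ta_0,0,\dots,0)$, with $v_0$ and $a_0$ odd functions of $x$. By uniqueness, $u=-(v,a,b,0,\dots,0)$ stays odd and depends only on $(t,x)$. With
\[
\cD:=\partial_t+v\partial_x-\partial_x^2,
\]
we have $\cD a=\cL a$ and $\cD b=\cL b-\eps a$. Thus $b-\eps(T-t)a$ solves a homogeneous linear equation with zero data, and so it vanishes. Writing $a=\eps^{-1}V^2z$ and $\cK:=\cK_1-\eps(T-t)\cK_2$, we are left with
\begin{equation}\label{red}
\cD v=\cL v+V^2\cK z,\qquad\cD z=\cL z-\lambda(r)z=:E.
\end{equation}
By \eqref{clock}, the force exerted by a square wave is
\[
F(t,x):=\cK\sq(x)=\varphi(\sin x)\big(\theta(\sin x)-\theta(\sin r)\big),\qquad x\in(0,\pi).
\]
\begin{rmk}
The third component serves only as a clock. System \eqref{red} shows that blowup also occurs when $d=2$, if the coupling may depend affinely on time.
\end{rmk}

\subsection{Scales and Barriers}
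From now until the end of \S\ref{secbreak} we assume \eqref{growth}. Constants $C,c>0$ may depend on $\cL,p,Q,\eps,L_0$, but never on $A$ or $t$. Let
\[
\Gamma(t):=e^{L+Q(L+1)}\log V.
\]
We write $X\preceq Y$ if $X\leq\Gamma^CY$, and $X\ll Y$ if $X\preceq V^{-c}Y$. By \eqref{condQ} and \eqref{growth}, for any $\nu>0$ and all large $A$ we have
\[
V\geq1/\nu\quad\text{and}\quad2\leq\Gamma\leq V^\nu\quad\text{on the whole of }[0,T).
\]
Also, $V\to\infty$ as $t\to T$. We use only finitely many relations $X\ll Y$, so we may take $A$ so large that each of them implies $X\leq Y/1000$. Note that $1/r$, $\log V$ and $|\dot V|/V$ are all $\preceq1$.

Set $\xi:=x-r(t)$. The inviscid profile of $v$ is described by the following lemma.
\begin{lem}\label{profile}
If $L_0$ is large, then $r\leq1/10$, and on $[0,\pi]$ there is a smooth function $P=\xi G$ with
\[
PP_x=F,\qquad1\preceq G\leq C,\qquad|G_t|+|G_x|+|G_{xx}|\preceq1.
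\]
\end{lem}
\begin{proof}
Let $W(t,x):=\int_r^xF(t,y)\,dy$. On $(0,\pi-r)$, $F$ has the sign of $\xi$. On $[r/2,2r]$ we have $\sin x\geq e^{-L-1}$, so that $|F|\geq c\Gamma^{-1}|\xi|$. It follows that $W\succeq\xi^2$ on $[0,\pi-r]$. On $[\pi-r,\pi]$ we have $W\geq\int_{\pi/4}^{\pi/2}F-Cr\geq c$, provided $L_0$ is large. Now put
\[
G^2:=\frac{2W}{\xi^2}=2\int_0^1(1-\sigma)F_x(t,r+\sigma\xi)\,d\sigma.
\]
The right-hand side is bounded, and so are its first derivative in $t$ and its derivatives in $x$. It is also $\succeq1$, and the lemma follows.
\end{proof}

We fix the scales
\[
\kappa:=\frac{1-s}{10},\qquad\delta:=V^{\kappa-1},\qquad\beta:=V^{2\kappa-1},\qquad w:=\delta^{1/2}.
\]
They satisfy
\begin{equation}\label{scales}
V^{-1}\ll\delta\ll\beta\ll w\ll V^{-1/3},\qquad V^s\beta\ll1,\qquad\beta/w\ll V^{-1/4}.
\end{equation}
Here $\delta$ is the width allowed to the shocks, and $w$ is the width allowed to the stagnation zone. On $[0,\pi]$ define
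\[
\varrho:=\sqrt{\delta^2+\sin^2x},\qquad N:=\sqrt{w^2+\xi^2},\qquad Y:=\frac{\chi(|x|_*/r)}{\varrho},\qquad H:=\frac{V^{1/3}}{P}\int_r^x\frac{dy}{\varrho(t,y)},
\]
where $\chi$ is smooth and nonincreasing, equals $1$ on $[0,1/4]$, and vanishes on $[1/2,\infty)$. We have $c(\delta+|x|_*)\leq\varrho\leq\delta+|x|_*$ and $\int\varrho^{-1}dx\preceq1$. Since $N\geq r/2$ on the support of $Y$, we also have $N+Y\preceq N/\varrho$. Moreover,
\begin{equation}\label{H}
H>0,\quad(PH)_x=\frac{V^{1/3}}{\varrho},\quad H+|H_t|+\varrho|H_x|+\varrho^2|H_{xx}|\preceq V^{1/3}.
\end{equation}
For $|\xi|\geq r/2$ these bounds follow by direct differentiation. For $|\xi|\leq r/2$, write $H=V^{1/3}G^{-1}\int_0^1\varrho(t,r+\sigma\xi)^{-1}d\sigma$ and use $\varrho\succeq1$.

The amplitude of the square wave is measured by
\[
Z(t):=\frac1{2w}\int_{r-w}^{r+w}z(t,x)\,dx,\qquad m:=\sqrt Z.
\]
With $\Theta(y):=y^2/(1+y^2)$, our barriers are
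\begin{align*}
\overline v&:=(mVP+H)\,\Theta\Big(\frac x\delta\Big)+1,&\underline v&:=(mVP-H)\,\Theta\Big(\frac{\pi-x}\delta\Big)-1,\\
\Phi&:=\beta(N+Y),&\omega(t,\zeta)&:=4e^{12}\,w\,(1-e^{-\zeta/w}).
\end{align*}
Finally, let $\gamma(t):=\int_0^tV^{-1/4}dt'$, which is at most $1/4$ when $A$ is large. We will propagate the following inequalities for $x,y\in[0,\pi]$:
\begin{align}
&\underline v(t,x)<v(t,x)<\overline v(t,x),\label{B1}\\
&|z(t,x)-1|<\gamma(t)+\Phi(t,x),\label{B2}\\
&|z(t,x)-z(t,y)|<\Phi(t,x)+\Phi(t,y)+\beta\,\omega(t,|x-y|).\label{B3}
\end{align}
Inequality \eqref{B2} keeps the amplitude close to $V^2$. Inequality \eqref{B3} gives the much finer flatness of $z$ that the nonlocal term requires.

To define the data, fix a smooth odd function $\Theta_0$ with $\Theta\leq\Theta_0\leq1$ on $[0,\infty)$ and $\Theta_0=1$ on $[2,\infty)$. On $[0,\pi]$, with all parameters evaluated at $t=0$, set
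\begin{equation}\label{data}
z_0:=\Theta_0(|x|_*/\delta),\qquad v_0:=VPz_0,\qquad a_0:=\eps^{-1}Az_0.
\end{equation}
The odd extensions are smooth, because $P^2=2W$ is positive and even about both $0$ and $\pi$.

\begin{lem}\label{init}
Inequalities \eqref{B1}--\eqref{B3} hold at $t=0$. Moreover, $|\partial_xv_0|\preceq V/\varrho$ and $|\partial_xz_0|\preceq N/\varrho$.
\end{lem}
\begin{proof}
We have $m(0)=1$. For $x\leq r$, the inequalities $P\leq0$ and $z_0\geq\Theta(x/\delta)$ give $v_0<\overline v$. For $x\geq r$,
\[
v_0\leq VP\leq VP\,\Theta(x/\delta)+CV\delta^2/r^2<\overline v.
\]
The lower bound is proved in the same way. Next, $z_0=1$ unless $|x|_*\leq2\delta$, and on that set $\Phi\geq V^\kappa/3>1$. This gives \eqref{B2} and \eqref{B3}. The derivative bounds follow from $|\partial_xz_0|\leq C\delta^{-1}\mathbf 1_{|x|_*\leq2\delta}$.
\end{proof}

\section{Local Continuity Estimates}\label{secest}
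Throughout this section, $\tau<\min\{T,T_*\}$, and \eqref{B1}--\eqref{B3} are assumed to hold on $[0,\tau]$ with $\leq$ in place of $<$. All estimates are on $[0,\tau]$, with constants independent of $\tau$. We extend $P$ to $\T$ as an odd function, and $\varrho$ and $N$ as even functions. The last two are $1$-Lipschitz in $x$ and bounded below by $1/V$. Set
\[
q_1:=V^{1/3}/\varrho,\qquad q_2:=\beta N/\varrho.
\]

\begin{lem}\label{point}
We have $1/2\leq Z\leq2$ and $|v|\leq CV$. Moreover,
\[
v=mVP+\tilde v,\quad z=Z\sq+\tilde z,\qquad|\tilde v|\preceq q_1,\quad|\tilde z|\preceq q_2.
\]
If $x\in[0,\pi]$ and $|x|_*\leq r/2$, then $v\sgn\xi\geq-1$. If also $|x|_*\geq\delta/2$, then $v\sgn\xi\succeq V$.
\end{lem}
\begin{proof}
On $|\xi|\leq w$ we have $\Phi\leq2\beta w$, so \eqref{B2} gives $|Z-1|\leq1/2$. Averaging \eqref{B3} over $|y-r|\leq w$ gives $|\tilde z|\leq C\beta(N+Y)\preceq q_2$. Since $H\ll V$, \eqref{B1} gives $|v|\leq CV$. Since $1-\Theta(|x|_*/\delta)\leq\delta/\varrho$, it also gives
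\[
|\tilde v|\leq H+1+CV\delta/\varrho\preceq q_1.
\]
Finally, on $|x|_*\leq r/2$ we have $mV|P|-H\succeq V$, and $\Theta\geq1/5$ on $[1/2,\infty)$. The last two claims now follow from \eqref{B1}.
\end{proof}

Split $\cL=\cL_{\rm near}+\cL_{\rm far}$ according to whether $|h|\leq1/V$ or $|h|>1/V$. The far part can be estimated without derivatives.
\begin{lem}\label{far}
We have
\begin{equation}\label{farest}
|\cL_{\rm far}v|\preceq\frac{V+V^{1/3+s}}{\varrho},\qquad|\cL_{\rm far}z-\lambda(r)z|\preceq\frac N\varrho,\qquad|\cK z-ZF|\preceq\frac\beta\varrho.
\end{equation}
Moreover, for all $x,h\in\R$,
\begin{equation}\label{incr}
|v(x+h)-v(x)|\preceq q_1(x)(1+V|h|)^2,\qquad|z(x+h)-z(x)|\preceq q_2(x)(1+V|h|)^2.
\end{equation}
\end{lem}
\begin{proof}
We split the following integrals at $|h|=\varrho(x)/2$, and use $\int\varrho^{-1}\preceq1$ and $\varrho\geq1/V$, to get
\[
\int_{1/V<|h|\leq\pi}\frac{|h|^{-1-s}}{\varrho(x+h)}\,dh\preceq\frac{V^s}{\varrho(x)},\qquad\int_{|h|\leq\pi}\frac{|h|^{-s}}{\varrho(x+h)}\,dh\preceq\frac1{\varrho(x)}.
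\]
Together with $N(x+h)\leq N(x)+|h|$ and \eqref{scales}, this yields
\[
|\cL_{\rm far}\tilde v|\preceq V^{1/3+s}/\varrho,\qquad|\cL_{\rm far}\tilde z|\preceq\beta(V^sN+1)/\varrho\preceq N/\varrho.
\]
For $f=P$ and for $f=\sq$ we have
\begin{equation}\label{jump}
|f(x+h)-f(x)|\preceq|h|+\mathbf 1_{|h|\geq|x|_*},
\end{equation}
and the term $|h|$ is absent when $f=\sq$. Hence $|\cL_{\rm far}f|\preceq\min\{|x|_*^{-s},V^s\}\preceq1/\varrho$. This proves the first bound in \eqref{farest}.

For the second bound, since $|\lambda(r)\tilde z|\preceq q_2$, it remains to show that $|\cL_{\rm far}\sq-\lambda(r)|\preceq N/\varrho$ on $(0,\pi)$. If $|x|_*\leq r/2$, this holds because $N\succeq1$. Otherwise $\cL_{\rm far}\sq(x)=\lambda(x)$, and $|\lambda(x)-\lambda(r)|\preceq|\xi|$ by \eqref{lambda}.

For the third bound, note that $\cK z-ZF=\cK\tilde z$. This is at most $C\|\tilde z\|_{L^1}\preceq\beta$ for the translation invariant coupling, and at most $C|\tilde z|$ for the local one.

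We turn to \eqref{incr}. We have $q_i(x+h)\leq q_i(x)(1+V|h|)^2$, which takes care of $\tilde v$ and $\tilde z$. If $|h|\geq|x|_*$, then
\[
1\leq\frac{\delta(1+V|h|)}{\varrho(x)}\qquad\text{and}\qquad r\leq N(x)+|x|_*\leq N(x)(1+V|h|).
\]
The first inequality and \eqref{jump} bound the increments of $mVP$, since $V\delta\leq V^{1/3}$. The product of the two inequalities bounds those of $Z\sq$, since $\delta\leq\beta$.
\end{proof}

Parabolic smoothing at the scale $1/V$ converts \eqref{incr} into derivative bounds.
\begin{lem}\label{grad}
We have $|v_x|\preceq Vq_1$ and $|z_x|\preceq Vq_2$.
\end{lem}
\begin{proof}
Let $(f,q)$ be $(v,\Gamma^{C_1}q_1)$ or $(z,\Gamma^{C_1}q_2)$. By \eqref{red} and Lemmas \ref{init} and \ref{far}, we may fix $C_1$ so that
\[
f_t-f_{xx}=-vf_x+\cL_{\rm near}f+g,\qquad|g|\leq V^2q,
\]
\[
|f(t,x+h)-f(t,x)|\leq q(t,x)(1+V|h|)^2,\qquad|f_x|\leq Vq\ \text{ at }t=0.
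\]
Suppose that $0\leq t-t'\leq V(t)^{-2}$. On $[t',t]$ we have $|\dot V|/V\leq Cr(t)^{-s}$ and $|\dot r|\leq C$. Thus $V$, $\varrho$ and $N$ change by bounded factors, and $\Gamma(t')\leq2\Gamma(t)$. It follows that
\begin{equation}\label{weight}
q(t',x+h)\leq Cq(t,x)(1+V(t)|h|)^2.
\end{equation}
Let $D$ be the supremum of $|f_x|/(Vq)$ over $[0,\tau]\times\T$, which is finite. Then $|vf_x|+|\cL_{\rm near}f|\leq CDV^2q$.

Fix $\sigma\in(0,1]$ and apply Duhamel's formula from $t_0=\max\{0,t-\sigma V(t)^{-2}\}$, with the heat kernel $\mathcal G$ of the line. For $0<t''\leq V^{-2}$,
\[
\int\mathcal G(t'',h)(1+V|h|)^2\,dh\leq C,\qquad\int|\partial_h\mathcal G(t'',h)|(1+V|h|)^2\,dh\leq C(t'')^{-1/2}.
\]
If $t_0=0$, we estimate the free evolution by the initial derivative. If $t_0>0$, we estimate it by the increments of $f$, using that $\partial_h\mathcal G$ has zero integral. With \eqref{weight} we obtain
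\[
D\leq C\sigma^{-1/2}+C\sigma^{1/2}(D+1).
\]
Choosing $\sigma$ small gives $D\leq C$.
\end{proof}

\begin{lem}\label{source}
We have $\cD v=ZV^2F+R$, where $|R|\ll V^{4/3}/\varrho$. Moreover, $|E|\preceq N/\varrho$ and $|\dot Z|\preceq V^{3\kappa}$.
\end{lem}
\begin{proof}
Lemma \ref{grad} gives $|\cL_{\rm near}v|\preceq V^sq_1$ and $|\cL_{\rm near}z|\preceq V^sq_2\preceq N/\varrho$. Combined with \eqref{farest}, this gives the bound on $E$, and also
\[
|R|\preceq\big(V^{1/3+s}+V^{1+2\kappa}\big)/\varrho\ll V^{4/3}/\varrho.
\]
Writing $Z=\frac12\int_{-1}^1z(t,r+\sigma w)\,d\sigma$, we find
\[
\dot Z=\frac{z_x(r+w)-z_x(r-w)}{2w}+\frac12\int_{-1}^1\big[(\dot r+\sigma\dot w-v)z_x+E\big](t,r+\sigma w)\,d\sigma.
\]
On $|\xi|\leq w$ we have $|z_x|\preceq V\beta w$ and $|v|\preceq Vw$. Hence $|\dot Z|\preceq V\beta+V^2\beta w^2\preceq V^{3\kappa}$.
\end{proof}

The last estimate says that $\Phi$ is a supersolution, except in the stagnation zone. On $[0,\pi]$ define
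\[
\mu:=\begin{cases}N/\delta,&|x|_*>r/4,\\ 1/(10\,\delta\varrho^2),&|x|_*\leq r/4.\end{cases}
\]
Since $r\leq1/10$, we have everywhere
\begin{equation}\label{mu}
\mu\geq N/\delta\geq1/w,\qquad\mu\succeq N/(\delta\varrho^2).
\end{equation}
\begin{lem}\label{super}
On $(0,\pi)$ we have $\cD\Phi-|E|\geq\beta\left(\frac34\mu-\frac3w\right)$.
\end{lem}
\begin{proof}
By Lemma \ref{source} and \eqref{mu}, $|E|+|\dot\beta|(N+Y)\preceq N/\varrho\ll\beta\mu$. It therefore suffices to prove that $\cD(N+Y)\geq\mu-3/w$. Note that $N_x=\xi/N$, $N_{xx}=w^2/N^3$, $|N_t|\preceq1$ and $Y_x\sgn\xi\geq0$.

Suppose first that $|x|_*>r/4$. We have $mVG\geq1/\delta$ and $\xi^2/N\geq N-w$, so that
\[
vN_x\geq\frac{N-w}{\delta}-|\tilde v|=\mu-\frac1w-|\tilde v|.
\]
Also $N_{xx}\leq1/w$, and $vY_x\geq0$ by Lemma \ref{point}. The remaining terms satisfy $|\tilde v|+|N_t|+|Y_t|+|Y_{xx}|\preceq V^{1/3}\ll1/w$, and the claim follows.

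Now suppose that $|x|_*\leq r/4$. Then $Y=1/\varrho$, $vN_x\geq-1$ and $|N_t|+N_{xx}+|Y_t|\preceq1/\varrho\ll\mu$. Furthermore,
\[
Y_x=-\frac{\sin x\cos x}{\varrho^3},\qquad-Y_{xx}=\frac{\cos2x}{\varrho^3}-\frac{3\sin^2x\cos^2x}{\varrho^5}.
\]
If $|x|_*\leq\delta/2$, then $\sin^2x\leq\varrho^2/5$, and so $-Y_{xx}\geq1/(4\varrho^3)\geq2\mu$. In this case $vY_x\geq-\varrho^{-2}$, and $\varrho^{-2}\ll\mu$. If instead $|x|_*\geq\delta/2$, then Lemma \ref{point} gives $vY_x\succeq V\varrho^{-2}\gg\mu$, while $|Y_{xx}|\leq C\mu$. In both cases $\cD(N+Y)\geq\mu$.
\end{proof}

\section{Proofs of Main Results}\label{secpf}
\subsection{The Breakthrough Scenario}\label{secbreak}
We prove Proposition \ref{key}, with the data \eqref{data}. Suppose that one of \eqref{B1}--\eqref{B3} fails before the time $\min\{T,T_*\}$. By Lemma \ref{init} and compactness, there is a first such time $\tau>0$. All the estimates of \S\ref{secest} hold on $[0,\tau]$, and equality holds somewhere at time $\tau$. We rule out each possibility.

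\subsubsection{Equality in \eqref{B1}}
At $x=0$ and $x=\pi$ we have $\underline v<0=v<\overline v$, so contact can only occur at an interior point. Suppose that $v=\overline v$ there. Then $v_x=\overline v_x$, $v_{xx}\leq\overline v_{xx}$ and $v_t\geq\overline v_t$, and Lemma \ref{source} gives
\begin{equation}\label{contact}
\overline v_t+\overline v\,\overline v_x-\overline v_{xx}-ZV^2F\leq R,\qquad|R|\ll V^{4/3}/\varrho.
\end{equation}
Write $U:=mVP+H$ and $\Theta=\Theta(x/\delta)$, so that $\overline v=U\Theta+1$. By Lemma \ref{profile} and \eqref{H},
\[
UU_x=ZV^2F+mV^{4/3}/\varrho+HH_x.
\]
The left-hand side of \eqref{contact} therefore equals
\begin{equation}\label{mainterms}
\frac{m\Theta^2V^{4/3}}{\varrho}+\big[U^2\Theta\Theta_x-U\Theta_{xx}\big]+R',
\end{equation}
where
\[
R'=\overline v_t+\overline v_x+\Theta^2HH_x-(1-\Theta^2)ZV^2F-U_{xx}\Theta-2U_x\Theta_x.
\]
We use $|\Theta_t|\preceq1$, $|\Theta_x|\leq C/\varrho$, $1-\Theta\leq\delta/\varrho$, the bounds \eqref{H}, and $|\dot m|\preceq V^{3\kappa}$. They give
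\begin{gather*}
|\overline v_t|\preceq V^{1+3\kappa},\qquad|\overline v_x|+|HH_x|\preceq V/\varrho,\\
(1-\Theta^2)V^2|F|\preceq V^{1+\kappa}/\varrho,\qquad|U_{xx}|+|U_x\Theta_x|\preceq V^{4/3-\kappa}/\varrho.
\end{gather*}
Since $3\kappa<1/3$, it follows that $|R'|\ll V^{4/3}/\varrho$.

It remains to examine the bracket in \eqref{mainterms}. We have
\[
\Theta'(y)=\frac{2y}{(1+y^2)^2},\qquad\Theta''(y)=\frac{2-6y^2}{(1+y^2)^3},\qquad-U\succeq V\ \text{ on }[0,r/2].
\]
\begin{itemize}
\item If $x\leq\delta/2$, then $\Theta_{xx}\geq c\delta^{-2}$. The bracket is $\succeq V\delta^{-2}\gg V^{4/3}/\varrho$.
\item If $\delta/2\leq x\leq r/2$, then $\Theta\geq1/5$ and $|\Theta_{xx}|\leq6\Theta_x/\delta$. Since $|U|\gg1/\delta$, the bracket is nonnegative.
\item If $x\geq r/2$, then $|U\Theta_{xx}|\preceq V\delta^2\ll1$. The bracket is at least $-1$.
\end{itemize}
In the last two cases $m\Theta^2\geq1/36$. Thus \eqref{mainterms} is always at least $V^{4/3}/(50\varrho)$, which contradicts \eqref{contact}.

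Contact with $\underline v$ is excluded by the same computation, after replacing $x$ by $\pi-x$ and changing the signs of $v$, $P$ and $F$. This reflection preserves the identities $PP_x=F$ and $(PH)_x=V^{1/3}/\varrho$, and all the bounds used above.

\subsubsection{Equality in \eqref{B2}}
At the endpoints, $z=0$ and $\Phi\geq V^\kappa>2$, so the contact point is interior. If $\pm(z-1)=\gamma+\Phi$ there, then $|E|\geq\pm\cD z\geq\dot\gamma+\cD\Phi$. Lemma \ref{super} now gives $V^{-1/4}=\dot\gamma\leq3\beta/w$, which contradicts \eqref{scales}.

\subsubsection{Equality in \eqref{B3}}
Suppose that
\[
z(x)-z(y)=\Phi(x)+\Phi(y)+\beta\omega(\zeta),\qquad\zeta:=|x-y|.
\]
Clearly $x\neq y$. Neither point is an endpoint. Indeed, if $x$ were one, \eqref{B2} would give $|z(x)-z(y)|\leq2+\Phi(y)<\Phi(x)+\Phi(y)$, and the same holds for $y$.

Let $\iota:=\sgn(x-y)$, and let primes denote derivatives in $\zeta$. At the contact point,
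\begin{align*}
z_x(x)&=\Phi_x(x)+\iota\beta\omega',&z_{xx}(x)&\leq\Phi_{xx}(x)+\beta\omega'',\\
-z_x(y)&=\Phi_x(y)-\iota\beta\omega',&-z_{xx}(y)&\leq\Phi_{xx}(y)+\beta\omega''.
\end{align*}
The time derivative of $z(x)-z(y)$ is at least that of the barrier. Hence
\begin{equation}\label{two}
E(x)-E(y)\geq\cD\Phi(x)+\cD\Phi(y)+\partial_t(\beta\omega)+\beta\omega'\iota\big(v(x)-v(y)\big)-2\beta\omega''.
\end{equation}
We have $|\partial_t(\beta\omega)|\preceq\beta w\ll\beta\mu$. For the drift term, $P_x=G+\xi G_x\geq-\Gamma^C|\xi|$, and so
\[
\iota\big(P(x)-P(y)\big)\geq-\Gamma^C\zeta\big(N(x)+N(y)\big).
\]
Since $0<\omega'\leq C$ and $\zeta\omega'\leq Cw$, Lemma \ref{point} gives
\[
\omega'\iota\big(v(x)-v(y)\big)\geq-\Gamma^C\Big[Vw\big(N(x)+N(y)\big)+q_1(x)+q_1(y)\Big].
\]
By \eqref{mu}, both $VwN\ll\mu$ and $q_1\ll\mu$, because $V\delta w\ll1$ and $V^{1/3}w\ll1$. Inserting these bounds and Lemma \ref{super} into \eqref{two}, we obtain
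\[
0\geq\frac{\mu(x)+\mu(y)}2-\frac6w+\frac{8e^{12}}{w}\,e^{-\zeta/w}.
\]
Finally, $\mu(x)+\mu(y)\geq(N(x)+N(y))/w^2\geq\zeta/w^2$. With $X=\zeta/w$, we arrive at
\[
0\geq X/2-6+8e^{12-X}.
\]
This is false when $X\leq12$, and it is false when $X>12$.

\subsubsection{Conclusion}
We have shown that \eqref{B1}--\eqref{B3} hold for all $t<\min\{T,T_*\}$. They give $|v|\leq CV$ and $|z|\leq CV^\kappa$, so $\|u\|_{L^\infty}\leq V^3$. By Lemma \ref{lwp}, $T_*\geq T$. Since $\gamma\leq1/4$ and $\|\Phi\|_{L^1}\preceq\beta$, \eqref{B2} gives $\|z\|_{L^1}\geq1$. Thus $\|u\|_{L^1}\geq cV^2\to\infty$ as $t\to T$, and $T_*=T$. This proves Proposition \ref{key}.\qed

\subsection{Proof of Theorem \ref{thm1}}
Take $p(\ell)=(1+\ell)^{-2}$ and $Q(\ell)=\ell^2$. These satisfy \eqref{condp} and \eqref{condQ}, and the resulting coupling depends on neither $\alpha$ nor $\eps$. For $\cL=(-\Delta)^\alpha$, the kernel $j(h)$ is comparable to $|h|^{-1-2\alpha}$ on $[-\pi,\pi]$. By \eqref{lambda}, $\lambda(x)$ is comparable to $x^{-2\alpha}$ on $(0,1]$. Hence $S(L)$ is comparable to $e^{2\alpha L}/L^2$ for large $L$, and \eqref{growth} holds.

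By \eqref{clock}, $1+L=1/(\eps(T-t))$, so every small $T$ corresponds to a large $L_0$. Proposition \ref{key} now provides the solution. Since $\log\log V=(2\alpha+o(1))L$ as $t\to T$, the bounds in that proposition give \eqref{rate}.\qed

\subsection{Proof of Theorem \ref{thm2}}
\subsubsection{The case when \eqref{osgood} holds}
Let $M$ be as in Lemma \ref{lwp}, and split the kernel at $\rho:=M^{-1/(1-s)}$. Then
\[
\|\cL u\|_{L^\infty}\leq2M\Psi(\rho)+C\rho^{1-s}\|\nabla u\|_{L^\infty}\leq CM(1+\Psi(\rho)),
\]
while $\|\cN u\|_{L^\infty}\leq CM$. The maximum principle for $\partial_t-u\cdot\nabla-\Delta$ gives
\[
M(t)\leq M(0)+C\int_0^tM\Big(1+\Psi\big(M^{-1/(1-s)}\big)\Big)\,dt'.
\]
After a change of variable, \eqref{osgood} says that the reciprocal of this nondecreasing function of $M$ is not integrable at infinity. By Osgood's lemma, $M$ is bounded on bounded time intervals, and so $T_*=\infty$.

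\subsubsection{The case when \eqref{osgood} fails}
Fix a smooth $\eta\geq0$ with integral one, supported in $(0,1)$. We first record that it is enough to choose $p$.
\begin{lem}\label{findQ}
If $p$ satisfies \eqref{condp} and $S(L)/L\to\infty$, then some $Q$ satisfies \eqref{condQ} and \eqref{growth}.
\end{lem}
\begin{proof}
The function $\rho(\ell):=\inf_{L\geq\ell}S(L)/L$ is nondecreasing and tends to infinity. Let $Q_0(\ell):=\ell\min\{\ell,\sqrt{\rho(\ell-1)}\}$ for large $\ell$, and let $Q_0:=0$ on the rest of $\R$. Then $Q:=\eta*Q_0$ satisfies \eqref{condQ}. For large $L$ we have $Q(L+1)\leq(L+1)\sqrt{\rho(L)}$ and $S(L)\geq L\rho(L)$, which gives \eqref{growth}.
\end{proof}
Since $J$ is radial and nonnegative, \eqref{lambda} gives, for small $x$,
\[
\lambda(x)\geq\int_{x<|h_1|<\pi}J(h)\,dh\geq c\Psi(2x)-C.
\]
Let $\psi(\ell):=1+\Psi(\pi e^{-\ell})$. This function is nondecreasing, and by assumption $I(\ell):=\int_\ell^\infty1/\psi$ is finite. In particular $\psi\to\infty$, so $\lambda(\arcsin e^{-\ell})\geq c\psi(\ell)$ for large $\ell$. The function $p_0:=\mathbf 1_{\ell\geq0}/(\psi\sqrt I)$ has integral $2\sqrt{I(0)}$. Thus
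\[
p:=e^{-\ell}+\eta*p_0
\]
satisfies \eqref{condp}. By the monotonicity of $\psi$ and $I$, for $\ell\geq1$,
\[
\psi(\ell)p(\ell)\geq I(\ell-1)^{-1/2},
\]
and the right-hand side tends to infinity. Hence $S(L)/L\to\infty$. Lemma \ref{findQ} and Proposition \ref{key} finish the proof.\qed

\subsection{Proof of Theorem \ref{thm3}}
Let $\phi\geq0$ be a nonzero smooth function supported in $(\pi,2\pi)$. For a large $n$ and a small $c_0>0$, let $\cL$ be the multiplier with symbol
\[
-\sum_{k\geq0}n^{ks}\phi(n^{-k}|\zeta|)-c_0|\zeta|^s.
\]
Each term of the sum has a radial Schwartz kernel with zero integral. Summing these kernels shows that $\cL$ is admissible.

Consider the odd Schwartz function
\[
g(y):=-\frac2\pi\int_0^\infty\phi(\zeta)\frac{\sin(y\zeta)}{\zeta}\,d\zeta.
\]
It satisfies $g(1)>0$ and $|g(y)|\leq C\min\{|y|,|y|^{-1}\}$. The $k$-th term of $\cL$ maps $\sq$ to $n^{ks}\sum_{l\in\mathbb Z}(-1)^lg(n^k(x-l\pi))$. For $x\in(0,1]$, the terms with $l\neq0$ have a bounded sum over all $k$ and $l$. Therefore
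\[
\lambda(n^{-k})\geq n^{ks}\Big(g(1)-\sum_{i\neq0}n^{is}|g(n^i)|-Cc_0\Big)-C.
\]
The sum over $i$ tends to zero as $n\to\infty$. We may thus fix $n$ and $c_0$ so that $\lambda(n^{-k})\geq cn^{ks}$ for all $k\geq k_0$, with some $k_0\geq1$.

Let $\ell_k:=-\log\sin n^{-k}$. By the derivative bound in \eqref{lambda}, there is $c_1\in(0,1)$ such that $\lambda(\arcsin e^{-\ell})\geq ce^{s\ell}$ on $[\ell_k,\ell_k+c_1]$ for all $k\geq k_0$. We make the stagnation point linger in these intervals by choosing
\[
p(\ell):=e^{-\ell}+\sum_{k\geq k_0}k^{-2}\,\eta\Big(\frac{\ell-\ell_k}{c_1}\Big).
\]
This function satisfies \eqref{condp}. Its first term makes a bounded contribution to $S$, since $s<1$. The gaps $\ell_{k+1}-\ell_k$ are bounded, so $S(L)\geq ce^{sL}/L^2-C$. Thus \eqref{growth} holds with $Q(\ell)=\ell^2$.

Let $\cN$ be the corresponding translation invariant coupling. Proposition \ref{key} gives an odd solution that blows up, for $\cM=\cL+\eps\cN$ and any $\eps>0$. Choose $\eps$ so that $\eps\|\cN\|_{L^2\to L^2}\leq c_0/2$. Then every smooth $f$ with zero average satisfies
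\[
\int_{\T^d}\cM f\cdot f\,dx\leq-c_0\|f\|_{\dot H^{s/2}}^2+\frac{c_0}2\|f\|_{L^2}^2\leq-\frac{c_0}2\|f\|_{\dot H^{s/2}}^2,
\]
which completes the proof.\qed

\end{document}
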